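\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PSH}{\mathcal{PSH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oO}{\overline\Omega}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\re}{Re}

\begin{document}

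\title{The rooftop equality and geodesic connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rooftop envelope, plurisubharmonic geodesic, residual function, Jensen measure}
\subjclass[2020]{Primary 32U05; Secondary 31C10, 32U35, 32W20, 32Q15}

\begin{abstract}
We disprove Rashkovskii's conjectures on idempotency of residual plurisubharmonic functions, on the rooftop equality, and on geodesic connectivity. They fail on every bounded domain with $C^2$ boundary in $\Cn$, $n\ge2$, where being connected by a geodesic is not even a transitive relation. We then prove idempotency on B-regular domains for all functions that subextend across the boundary, and the connectivity criterion on compact K\"ahler manifolds with no assumption on the mass.
\end{abstract}

\maketitle

\section{Introduction}

Any two bounded potentials on a compact K\"ahler manifold are the endpoints of a weak geodesic. For unbounded potentials this is no longer so, since the singularities of one endpoint spread along the whole segment. Darvas \cite{Da} expressed the obstruction through the rooftop envelopes of Ross and Witt Nystr\"om \cite{RWN}. When the Monge-Amp\`ere masses are positive, the work of Darvas, Di Nezza and Lu \cite{DDL1,DDL3} turns it into a simple test: two potentials can be connected exactly when their singularity types have the same envelope.

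On a bounded domain $\Omega\subset\Cn$, geodesics with bounded endpoints and their relation to rooftop envelopes are studied by Di Nezza and Rashkovskii in \cite{DNR}. For unbounded endpoints, the basic question is which pairs can be connected at all; see the survey \cite{R23}. Let $\PSH^-(\Omega)$ be the cone of nonpositive plurisubharmonic (\emph{psh}) functions, and let $P(u,v)$ be the largest psh minorant of $\min\{u,v\}$. For $u,\phi\in\PSH^-(\Omega)$, set
\[
P[\phi](u)=\Big(\lim_{C\to+\infty}P(u,\phi+C)\Big)^*,\qquad g_\phi=P[\phi](0).
\]
The \emph{residual function} $g_\phi$, introduced in \cite{R22}, records the singularities of $\phi$ in $\Omega$ and on $\partial\Omega$. Pluricomplex Green functions and the negative Poisson kernel of the disk are examples. Rashkovskii \cite{R22} conjectured that the following hold for all functions in $\PSH^-(\Omega)$; see also \cite[Sections 1 and 4]{ACLR}.
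\begin{itemize}
\item[(I)] \emph{Idempotency:} $g_{g_\phi}=g_\phi$.
\item[(R)] \emph{Rooftop equality:} $P[\phi](u)=P(u,g_\phi)$.
\item[(G)] \emph{Geodesic connectivity:} $u_0$ and $u_1$ can be connected by a geodesic if and only if $g_{u_0}=g_{u_1}$.
\end{itemize}
Statement (G) is known for $n=1$ and in the Cegrell class $\mathcal F$ \cite[Corollary 11.2]{R23}. \AA hag, Czy\.z, Lu and Rashkovskii \cite{ACLR} proved all three in the larger class $\mathcal N$, and reduced (R) in the classes $\mathcal N(H)$ to the same statement for the boundary data $H$.

\smallskip

Our main result shows that all three conjectures are false, already in the unit ball of $\C^2$ and for pluriharmonic functions (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

\begin{thmA}
Let $\Omega\subset\Cn$, $n\ge2$, be a bounded domain with $C^2$ boundary. There exist a psh function $h$ with $-1\le h\le0$, equal to $-1$ on a nonempty open set, and an uncountable family $\cH$ of negative pluriharmonic functions on $\Omega$ such that
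\begin{itemize}
\item[(i)] $g_\phi=h$ for every $\phi\in\cH$;
\item[(ii)] for distinct $\phi_0,\phi_1\in\cH$, the geodesic of the pair $\phi_0,\phi_1$ tends to $\phi_j+h$ as $t\to j$, $j=0,1$.
\end{itemize}
\end{thmA}

\begin{corollary*}
On every such domain, {\rm(I)}, {\rm(R)} and both implications in {\rm(G)} fail. Moreover, geodesic connectivity is not transitive on $\PSH^-(\Omega)$.
\end{corollary*}

The last assertion means that (G) cannot be repaired by changing the definition of $g_u$. No criterion of the form ``$u_0$ and $u_1$ have the same invariant'' can hold on $\PSH^-(\Omega)$.

The construction uses the fact that, for $n\ge2$, Jensen measures with the same barycenter can sit on infinitely many disjoint parts of the boundary. Near each part we place a positive pluriharmonic function that is almost singular for the corresponding measure and close to $1$ elsewhere. These functions are obtained by the method that Aleksandrov, Hakim--Sibony and L\o w developed for inner functions \cite{Al1,Al2,HS,Lo}. Another failure of the classical theory of quasibounded functions was recently found by Wikstr\"om \cite{Wi26}. It takes place on a pluripolar set, so it does not affect the regularized envelopes considered here.

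\smallskip

Next we show that the failure of (I) is entirely a boundary effect (Theorem~\ref{thm:idem}). We say that $\phi$ \emph{subextends} if $\phi\ge\Phi$ on $\Omega$ for some psh function $\Phi\not\equiv-\infty$ on a connected neighborhood of $\oO$.

\begin{thmB}
Let $\Omega$ be a bounded B-regular domain and assume that $\phi\in\PSH^-(\Omega)$ subextends. Then $g_{g_\phi}=g_\phi$, and $P[\phi](u)=P(u,g_\phi)$ for every $u\in\PSH^-(\Omega)$ with $g_u=0$. If $u_0,u_1\in\PSH^-(\Omega)$ subextend and can be connected by a geodesic, then $g_{u_0}=g_{u_1}$.
\end{thmB}

Nothing is assumed here about the unbounded locus or the Monge-Amp\`ere mass of $\phi$. In particular, every negative psh function satisfies (I) on every ball that is relatively compact in its domain.

\smallskip

Finally, we return to a compact K\"ahler manifold $X$, where there is no boundary. Let $\theta$ be a smooth closed real $(1,1)$-form, and let $P_\theta[u]$ be the analog of $g_u$ for $\theta$-psh functions. Pang, Sun, Wang and Zhou \cite[Section 5]{PSWZ} recently proved that $P_\theta[\,\cdot\,]$ is idempotent also on potentials of zero mass, as part of their solution of \cite[Conjecture 2.5]{DDL3}. The rooftop equality is false for such potentials (Remark~\ref{rem:P1}). Nevertheless, the analog of (G) always holds (Theorem~\ref{thm:compact}).

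\begin{thmC}
Two functions $u_0,u_1\in\PSH(X,\theta)$ can be connected by a geodesic if and only if $P_\theta[u_0]=P_\theta[u_1]$. Their masses may vanish, and the class of $\theta$ need not be big.
\end{thmC}

One case is not settled here. We do not know whether $g_{u_0}=g_{u_1}$ implies connectivity on a B-regular domain when both functions subextend.

\section{Preliminaries}\label{sec:pre}

Throughout, $\Omega\subset\Cn$ is a bounded domain. For an u.s.c. function $f$ on $\Omega$, we write $P(f)$ for its largest psh minorant, so that $P(u,v)=P(\min\{u,v\})$. The definitions give, for $u,\phi\in\PSH^-(\Omega)$ and any constant $A\ge0$,
\begin{equation}\label{eq:basic}
\phi\le g_\phi,\qquad P[\phi](u)\le P(u,g_\phi),\qquad P[\phi](-A)=g_\phi-A .
\end{equation}
We will often use that an inequality between psh functions holds everywhere once it holds almost everywhere.

The domain $\Omega$ is \emph{B-regular} if every continuous function on $\partial\Omega$ extends to a function in $\PSH(\Omega)\cap C(\oO)$. Strongly pseudoconvex domains are B-regular. On a B-regular domain,
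\begin{equation}\label{eq:Walsh}
P(f)\in C(\oO)\quad\text{and}\quad P(f)=f\ \text{on }\partial\Omega\qquad\text{for all } f\in C(\oO);
\end{equation}
see \cite{Wa} and \cite[Theorem 3.1 and Proposition 4.9]{DNR}.

\smallskip

Let $\cA=\{0<\log|\zeta|<1\}$. A \emph{subgeodesic} for $u_0,u_1\in\PSH^-(\Omega)$ is a family $v_t$, $0<t<1$, such that $v_{\log|\zeta|}(z)$ is psh on $\Omega\times\cA$ and $\limsup_{t\to j}v_t\le u_j$ for $j=0,1$. The largest one is the \emph{geodesic} $u_t$ of the pair. We say that $u_0$ and $u_1$ \emph{can be connected} if $u_t\to u_j$ almost everywhere as $t\to j$. The following criterion is due to Darvas \cite{Da}, and to Rashkovskii \cite{R22} in the local case. We recall the proof.

\begin{proposition}\label{prop:ends}
We have $\lim_{t\to0}u_t=P[u_1](u_0)$ almost everywhere. Hence $u_0$ and $u_1$ can be connected if and only if $P[u_1](u_0)=u_0$ and $P[u_0](u_1)=u_1$.
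\end{proposition}

\begin{proof}
The family $P(u_0,u_1+C)-Ct$ is a subgeodesic and $u_t$ is convex in $t$, so
\begin{equation}\label{eq:sandwich}
P(u_0,u_1+C)-Ct\le u_t\le(1-t)u_0+tu_1 .
\end{equation}
By Kiselman's minimum principle \cite{Ki}, $\inf_t(u_t+Ct)$ is psh. By \eqref{eq:sandwich}, it then equals $P(u_0,u_1+C)$. As $C\to+\infty$, this infimum tends at every point to $\lim_{t\to0}u_t$, again by convexity.
\end{proof}

By \eqref{eq:sandwich}, one gets the same notion of connectivity by asking for convergence in $L^1_{loc}$ or in capacity. The definitions and the proof carry over to $\theta$-psh functions on a compact manifold, with the convention that the envelope of an empty family is $-\infty$.

\section{Pluriharmonic counterexamples}

In this section $n\ge2$, the boundary of $\Omega$ is of class $C^2$, and $\lambda$ is the Lebesgue measure on $\Omega$, normalized to have mass $1$.

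Let $\xi_0$ be a point of $\oO$ farthest from the origin. After a rotation, $\xi_0=(R,0,\dots,0)$ with $R>0$, and then
\begin{equation}\label{eq:cap}
|z-\xi_0|^2\le 2R\,(R-\re z_1),\qquad z\in\oO .
\end{equation}
For $\xi\in\partial\Omega$, let $\nu_\xi$ be the outer unit normal and put $\ell_\xi(z)=\langle z-\xi,\nu_\xi\rangle$, a holomorphic affine function of $z$. There are a neighborhood $\Sigma$ of $\xi_0$ in $\partial\Omega$ and constants $a,A>0$ such that
\begin{equation}\label{eq:convex}
\begin{aligned}
\re\ell_\xi(z)&\le-a|z-\xi|^2, &&\xi\in\Sigma,\ z\in\oO,\\
\re\ell_\xi(z)&\ge-A|z-\xi|^2, &&\xi,z\in\Sigma .
\end{aligned}
\end{equation}
Indeed, \eqref{eq:cap} shows that $\Omega$ is strongly convex near $\xi_0$, so Taylor's formula gives both bounds for $\xi,z$ in a neighborhood of $\xi_0$. For $z$ outside that neighborhood, the first bound follows from \eqref{eq:cap} and the continuity of $\nu_\xi$, after shrinking $\Sigma$ and $a$.

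\subsection{Positive pluriharmonic functions}

The proof of the first lemma adapts the construction of inner functions. Sums of peak functions are used in \cite{HS,Lo}, and the contraction of an $L^{1/2}$ integral is an idea from \cite{Al1}.

\begin{lemma}\label{lem:p}
Let $K\subset\Sigma$ be compact, $U\subset\Cn$ an open neighborhood of $K$, $\sigma$ a finite positive measure on $K$, and $\eps>0$. There is a pluriharmonic function $p$ on $\Cn$, positive on $\oO$, such that
\[
|p-1|\le\eps\ \text{ on }\oO\setminus U,\qquad \int_\Omega|p-1|\,d\lambda\le\eps,\qquad \int_K\sqrt p\,d\sigma\le\eps .
\]
\end{lemma}

\begin{proof}
We claim that there is $\tau=\tau(a,A,n)\in(0,1)$ with the following property. If $p$ is pluriharmonic on $\Cn$ and positive on $\oO$, and $\eta>0$, then there is a pluriharmonic $q$ on $\Cn$ with $|q|\le p/2$ on $\oO$ and
\begin{equation}\label{eq:step}
\sup_{\oO\setminus U}|q|\le\eta,\quad \int_\Omega|q|\,d\lambda\le\eta,\quad \int_K\sqrt{p+q}\,d\sigma\le(1-\tau)\int_K\sqrt p\,d\sigma .
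\end{equation}
The lemma follows by starting from $p=1$ and replacing $p$ by $p+q$ finitely many times, with $\eta=2^{-i}\eps$ at the $i$-th step.

To prove the claim, take $r>0$ so small that
\begin{equation}\label{eq:lip}
p(z')\le p(z)\,(1+|z-z'|/r),\qquad z,z'\in\oO .
\end{equation}
This is possible since $p$ is Lipschitz and has a positive minimum on $\oO$. Let $\xi_1,\dots,\xi_N$ be a maximal subset of $K$ with mutual distances at least $r$, and put $e_j=\exp(\ell_{\xi_j}/r^2)$. A ball of radius $(k+1)r$ contains at most $(2k+3)^{2n}$ of the points $\xi_j$. Hence, by \eqref{eq:convex}, for all $z\in\oO$,
\begin{equation}\label{eq:sum}
\sum_j\Big(1+\frac{|z-\xi_j|}r\Big)|e_j(z)|\le M:=\sum_{k\ge0}(k+2)(2k+3)^{2n}e^{-ak^2}.
\end{equation}
For complex numbers $\gamma_j$ of modulus $1$, set
\[
q=\frac1{2M}\,\re\sum_j\gamma_j\,p(\xi_j)\,e_j .
\]
By \eqref{eq:lip} and \eqref{eq:sum}, we have on $\oO$
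\[
|q|\le\frac p2\qquad\text{and}\qquad |q|\le\frac{\max_{\oO}p}{1+\dist(\cdot,K)/r}.
\]
The second bound and dominated convergence give the first two inequalities in \eqref{eq:step} for $r$ small, whatever the $\gamma_j$ are. Fix such an $r$.

Now let the $\gamma_j$ be independent and uniformly distributed on the unit circle. Given $z\in K$, there is $j$ with $|z-\xi_j|\le r$. For this $j$ we have $|e_j(z)|\ge e^{-A}$ by \eqref{eq:convex}, and $p(\xi_j)\ge p(z)/2$ by \eqref{eq:lip}. Therefore
\[
\mathbb E\,q(z)=0,\qquad \mathbb E\,q(z)^2=\frac1{8M^2}\sum_jp(\xi_j)^2|e_j(z)|^2\ge\frac{e^{-2A}}{32M^2}\,p(z)^2 .
\]
Since $\sqrt{1+x}\le1+x/2-x^2/16$ for $|x|\le1/2$, we get
\[
\mathbb E\sqrt{p(z)+q(z)}\le(1-\tau)\sqrt{p(z)},\qquad\tau:=\frac{e^{-2A}}{512M^2}.
\]
Integrating against $\sigma$, we see that some choice of the $\gamma_j$ satisfies the last inequality in \eqref{eq:step}.
\end{proof}

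\subsection{Jensen measures on disjoint sets}

We use Jensen measures whose barycenter is spread according to $\lambda$. Let $\mathcal J_\lambda$ be the set of probability measures $\sigma$ on $\oO$ such that
\begin{equation}\label{eq:Jensen}
\int_\Omega P(f)\,d\lambda\le\int_{\oO}f\,d\sigma\qquad\text{for all } f\in C(\oO).
\end{equation}
This set is weakly compact. If $p$ is pluriharmonic on $\Cn$, then \eqref{eq:Jensen} for $f=\pm p$ gives $\int p\,d\sigma=\int p\,d\lambda$.

For a nonempty compact set $K\subset\partial\Omega$, put
\[
\chi_{K,j}=\max\big\{0,\min\{1,2-j\dist(\cdot,K)\}\big\},\qquad h_K=\Big(\lim_{j\to\infty}P(-\chi_{K,j})\Big)^*.
\]
The functions $\chi_{K,j}$ equal $1$ near $K$ and decrease to the indicator function of $K$. Thus $h_K$ is psh and $-1\le h_K\le0$. The next lemma is a form of Edwards' duality; compare \cite[Section 3]{DNR}.

\begin{lemma}\label{lem:Edwards}
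There is $\sigma\in\mathcal J_\lambda$ with $\sigma(K)\ge-\int_\Omega h_K\,d\lambda$.
\end{lemma}

\begin{proof}
The functional $S(f)=\int P(f)\,d\lambda$ on $C(\oO)$ is superadditive and positively homogeneous. By the Hahn-Banach theorem, for each $j$ there is a linear functional $\Lambda_j\ge S$ that agrees with $S$ at $-\chi_{K,j}$. Since $S(f)\ge0$ for $f\ge0$ and $S(\pm1)=\pm1$, it is given by a probability measure $\sigma_j\in\mathcal J_\lambda$. For $j\ge i$,
\[
\int\chi_{K,i}\,d\sigma_j\ge\int\chi_{K,j}\,d\sigma_j=-S(-\chi_{K,j})\ge-\int h_K\,d\lambda .
\]
Take for $\sigma$ a weak limit point of $(\sigma_j)$, and let $i\to\infty$.
\end{proof}

The assumption $n\ge2$ is used only in the following lemma.

\begin{lemma}\label{lem:sets}
There are nonempty compact sets $K,K_1,K_2,\ldots\subset\Sigma$ such that
\begin{itemize}
\item[(i)] the sets $K_k$ have pairwise disjoint open neighborhoods in $\Cn$;
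\item[(ii)] each neighborhood of $K$ contains all but finitely many $K_k$;
\item[(iii)] $\int h_{K_k}\,d\lambda\to\int h_K\,d\lambda$;
\item[(iv)] $h_K=-1$ on a nonempty open subset of $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:cap}, there is $\delta>0$ with $\partial\Omega\cap\{\re z_1>R-\delta\}\subset\Sigma$. Choose a polydisk $\Delta(b,2r)\Subset\Omega\cap\{\re z_1>R-\delta\}$, and consider the compact sets
\[
T_s=\partial\Omega\cap\{|z_1-b_1|=s\}\subset\Sigma,\qquad r<s<2r .
\]
If $|c-b_1|=s$, then $\Omega\cap\{z_1=c\}$ is a nonempty bounded open subset of $\C^{n-1}$ whose boundary lies in $T_s$. By the maximum principle, a psh function on $\Omega$ that is at most $-1$ near $T_s$ is at most $-1$ on all these slices. By the maximum principle in $z_1$, it is then at most $-1$ on $\Delta(b,r)$. Hence $h_{T_s}=-1$ on $\Delta(b,r)$.

The graph of the function $s\mapsto\int h_{T_s}\,d\lambda$ is an uncountable subset of the plane, so it contains one of its accumulation points. Thus there are $s$ and distinct numbers $s_k\ne s$ in $(r,2r)$ such that $s_k\to s$ and (iii) holds for $K=T_s$, $K_k=T_{s_k}$. Property (ii) follows from the compactness of $\partial\Omega$. Property (i) holds because the numbers $s_k$ lie in pairwise disjoint open intervals.
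\end{proof}

\subsection{The construction}

Fix $K$ and $K_k$ as in Lemma~\ref{lem:sets}, and set $h=h_K$. Let $\sigma_k\in\mathcal J_\lambda$ be given by Lemma~\ref{lem:Edwards} for $K_k$. Choose pairwise disjoint open sets $U_k$ with
\begin{equation}\label{eq:U}
K_k\subset U_k\subset\{\dist(\cdot,K_k)<2^{-k}\},\qquad\sigma_k(U_k\setminus K_k)\le2^{-k}.
\end{equation}
Lemma~\ref{lem:p} gives pluriharmonic functions $p_k$ on $\Cn$, positive on $\oO$, with
\begin{equation}\label{eq:pk}
\sup_{\oO\setminus U_k}|p_k-1|\le2^{-k},\quad\int_\Omega|p_k-1|\,d\lambda\le2^{-k},\quad\int_{K_k}\sqrt{p_k}\,d\sigma_k\le2^{-k}.
\end{equation}
For a subset $I$ of $\N=\{1,2,\dots\}$, define
\[
\phi_I=-2+\sum_{k\in I}(1-p_k).
\]
The series converges in $L^1(\lambda)$. It also converges locally uniformly on $\oO\setminus K$, because each neighborhood of $K$ contains all but finitely many $U_k$. So $\phi_I$ is pluriharmonic on $\Omega$ and continuous on $\oO\setminus K$. The $k$-th term is less than $1$ on $U_k$ and at most $2^{-k}$ elsewhere. As the $U_k$ are disjoint, $\phi_I<0$.

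\begin{theorem}\label{thm:main}
If $I,J\subset\N$ and $I\setminus J$ is infinite, then
\[
g_{\phi_I}=h\qquad\text{and}\qquad P[\phi_I](\phi_J)=\phi_J+h .
\]
\end{theorem}

\begin{proof}
We first show that $g_{\phi_I}\ge h$. Fix $j$, and let $N$ be so large that $\chi_{K,j}=1$ on $U_k$ for all $k>N$. Consider the psh function
\[
w=P(-\chi_{K,j})-2^{-N}+\sum_{k\in I,\ k>N}(1-p_k).
\]
On each $U_k$ with $k>N$, the first term is $-1$ and the sum is at most $1+2^{-N}$. Outside these sets the sum is at most $2^{-N}$. Hence $w\le0$. Moreover, $w-\phi_I$ is bounded on $\Omega$, since each $p_k$ is. Therefore $w\le g_{\phi_I}$. Letting $N\to\infty$ and then $j\to\infty$, we get $h\le g_{\phi_I}$.

For $C\ge0$, set
\[
v_C=P(\phi_J,\phi_I+C)-\phi_J .
\]
This function is psh because $\phi_J$ is pluriharmonic. Since $\phi_J+P(0,\phi_I+C)$ lies below both $\phi_J$ and $\phi_I+C$, we have
\begin{equation}\label{eq:vC}
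\phi_I\le P(0,\phi_I+C)\le v_C\le0 .
\end{equation}

Let $k\in I\setminus J$ and $D=C+3$. On $\Omega\cap U_k$ we have $\phi_J\ge-3$ and $\phi_I\le-p_k$, so $v_C\le D-p_k$ there. On $\Omega\setminus U_k$ the same inequality holds because $v_C\le0$ and $p_k\le2$. Thus $v_C$ lies below the function
\[
\min\{0,D-p_k\}=\min\{p_k,D\}-p_k,
\]
which is continuous on $\oO$. By \eqref{eq:Jensen},
\[
\int v_C\,d\lambda\le\int\min\{p_k,D\}\,d\sigma_k-\int p_k\,d\sigma_k .
\]
The last integral equals $\int p_k\,d\lambda\ge1-2^{-k}$. In the other one, we bound $\min\{p_k,D\}$ by $\sqrt{Dp_k}$ on $K_k$, by $D$ on $U_k\setminus K_k$, and by $1+2^{-k}$ outside $U_k$. With \eqref{eq:U} and \eqref{eq:pk}, this gives
\[
\int\min\{p_k,D\}\,d\sigma_k\le1-\sigma_k(K_k)+(\sqrt D+D+1)\,2^{-k}.
\]
By the choice of $\sigma_k$, it follows that
\[
\int v_C\,d\lambda\le\int h_{K_k}\,d\lambda+(\sqrt D+D+2)\,2^{-k}.
\]
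Letting $k\to\infty$ in $I\setminus J$ with $C$ fixed, we obtain $\int v_C\,d\lambda\le\int h\,d\lambda$.

Now let $C\to+\infty$. The integrable functions $v_C$ increase almost everywhere to $v:=P[\phi_I](\phi_J)-\phi_J$, so $\int v\,d\lambda\le\int h\,d\lambda$. On the other hand, $v\ge g_{\phi_I}\ge h$ by \eqref{eq:vC} and the first step. Hence $v=g_{\phi_I}=h$.
\end{proof}

\begin{corollary}\label{cor:main}
Theorem A holds. Moreover, for distinct $\phi,\psi\in\cH$:
\begin{itemize}
\item[(i)] $g_{g_\phi}=0\ne g_\phi$;
\item[(ii)] $P[\phi](-1)=h-1$, whereas $P(-1,g_\phi)=-1$;
\item[(iii)] $g_\phi=g_\psi$, but $\phi$ and $\psi$ cannot be connected;
\item[(iv)] both $\phi$ and $\psi$ can be connected with $h$, although $g_h\ne g_\phi$.
\end{itemize}
\end{corollary}

\begin{proof}
Take an uncountable family of infinite subsets of $\N$ with pairwise finite intersections, and let $\cH$ consist of the corresponding functions $\phi_I$. Theorem A and (iii) follow from Theorem~\ref{thm:main}, Lemma~\ref{lem:sets}(iv) and Proposition~\ref{prop:ends}. Since $h\ge-1$, we have $g_h=0$ and $P(-1,h)=-1$. Together with \eqref{eq:basic}, this gives (i) and (ii).

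For (iv), note that $P[h](\phi)=\phi$ because $\phi\le h$. Also $P(0,\phi+C)\le g_\phi=h$, so $P(h,\phi+C)=P(0,\phi+C)$ and $P[\phi](h)=h$. Now apply Proposition~\ref{prop:ends}.
\end{proof}

\begin{remark}
In \cite{ACLR}, the connectivity criterion is also stated in the form $u_0\le g_{u_1}$, $u_1\le g_{u_0}$. Any two functions in $\cH$ satisfy these inequalities, so this form does not extend to $\PSH^-(\Omega)$ either.
\end{remark}

\section{Idempotency for functions that subextend}

Fix an open ball $B\supset\oO$, and let $\Capa$ be the Bedford-Taylor capacity relative to $B$. We use the following standard facts \cite{BT,GZ}. Psh functions are quasi-continuous, and monotone sequences of psh functions converge in capacity on compact sets. If $\Phi$ is psh near $\oO$ and locally integrable, then $\Capa(\oO\cap\{\Phi<-C\})\to0$ as $C\to+\infty$. Furthermore:
\begin{itemize}
\item[(C1)] if $E_j\subset\oO$ are Borel sets with $\Capa(E_j)\to0$, there are $s_j\in\PSH^-(B)$ with $s_j\le-1$ on $E_j$ and $s_j\to0$ in $L^1(B)$;
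\item[(C2)] $\Capa(\oO\cap\{s<-t\})\le c\,\|s\|_{L^1(B)}/t$ for $s\in\PSH^-(B)$ and $t>0$, where $c=c(\Omega,B)$.
\end{itemize}

We first show that the envelopes defining $g_\phi$ converge in capacity on all of $\Omega$, and not only on its compact subsets.

\begin{lemma}\label{lem:global}
Let $\Omega$ be B-regular and assume that $\phi\in\PSH^-(\Omega)$ subextends. Then the sets
\[
E_C=\{z\in\Omega:\ P(0,\phi+C)(z)<g_\phi(z)-1\}
\]
satisfy $\Capa(E_C)\to0$ as $C\to+\infty$.
\end{lemma}

\begin{proof}
Let $\Phi\le\phi$ be psh near $\oO$. Subtracting a constant, we may assume $\Phi\le0$ on $\oO$. Given $\eta>0$, choose $C\ge1$ with $\Capa(\oO\cap\{\Phi<-C\})<\eta$. By quasi-continuity, (C1) and (C2), there are a relatively open set $G\subset\oO$ and $s\in\PSH^-(B)$ such that $\max\{\Phi,-C\}$ is continuous on $\oO\setminus G$, $s\le-1$ on $G$, and
\[
\Capa(\oO\cap\{Cs<-1/2\})<\eta .
\]
Take $f\in C(\oO)$ with $0\le f\le C$ and $f=-\max\{\Phi,-C\}$ outside $G$, and set
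\[
v=\Phi+P(f)+Cs\in\PSH(\Omega).
\]
Outside $G$ we have $v\le\Phi+f=\min\{0,\Phi+C\}$, and on $G$ we have $v\le\Phi$. Hence $v\le P(0,\phi+C)$.

By \eqref{eq:Walsh}, there is a compact set $K\subset\Omega$ outside which $P(f)\ge f-1/2$. A point of $\Omega\setminus K$ where $\Phi\ge-C$ and $Cs\ge-1/2$ does not lie in $G$, so $v\ge\Phi+f-1=-1$ there. As $g_\phi\le0$, this shows that $\Capa(E_{C'}\setminus K)<2\eta$ for all $C'\ge C$. Finally, $\Capa(E_{C'}\cap K)\to0$ as $C'\to+\infty$, since the envelopes increase to $g_\phi$ almost everywhere.
\end{proof}

We also need to glue along the level sets of a psh function that may be discontinuous.

\begin{lemma}\label{lem:glue}
Let $v,w\in\PSH^-(\Omega)$ and $L>0$. Assume that $w\le v$ on the set $\{-L-2\le v<-L\}$. Then the function equal to $v$ on $\{v<-L\}$ and to $\max\{v,w\}$ on $\{v\ge-L\}$ agrees almost everywhere with a psh function.
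\end{lemma}

\begin{proof}
It suffices to work on a domain $\Omega'\Subset\Omega$. Let $v_j\le0$ be smooth psh functions decreasing to $v$ near $\overline{\Omega'}$. The sets $E_j=\Omega'\cap\{v_j>v+1\}$ have capacity tending to $0$. Take $s_j$ as in (C1). Passing to a subsequence, we may assume $s_j\to0$ almost everywhere. Put $w_j=w+(L+1)s_j$.

We have $w_j\le v_j$ on the open set $\{-L-1<v_j<-L\}$. Indeed, at its points in $E_j$ we have $w_j\le-L-1$. At its other points $-L-2<v<-L$, so $w_j\le w\le v\le v_j$. Therefore
\[
W_j=\begin{cases}v_j&\text{on }\{v_j<-L\},\\ \max\{v_j,w_j\}&\text{on }\{v_j>-L-1\}\end{cases}
\]
is well defined and psh on $\Omega'$. The $W_j$ converge almost everywhere to the function in the statement. Since $v\le W_j\le0$, they also converge in $L^1(\Omega')$, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:idem}
Let $\Omega$ be B-regular and assume that $\phi\in\PSH^-(\Omega)$ subextends. Then
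\begin{itemize}
\item[(i)] $P[\phi](u)=P(u,g_\phi)$ for every $u\in\PSH^-(\Omega)$ with $g_u=0$;
\item[(ii)] $g_{g_\phi}=g_\phi$;
\item[(iii)] if $\psi\in\PSH^-(\Omega)$ subextends and can be connected with $\phi$, then $g_\psi=g_\phi$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $w=P(u,g_\phi)$. By \eqref{eq:basic}, for (i) we have to show that $P[\phi](u)\ge w$.

Assume first that $-A\le u\le0$. Fix $\eps>0$ and take $L$ so large that
\[
(1+\eps)(-L+A+1)\le-L-2 .
\]
By Lemma~\ref{lem:global} and (C1), for $C\in\N$ there are $s_C\in\PSH^-(B)$ with $s_C\le-1$ on $E_C$ and $s_C\to0$ in $L^1$. Set
\[
v_C=P(0,\phi+C)-A,\qquad w_C=(1+\eps)w+(L+2)s_C .
\]
Consider a point where $-L-2\le v_C<-L$. If it lies in $E_C$, then $w_C\le-L-2$. If not, then $w\le g_\phi<-L+A+1$, and again $w_C\le-L-2$. So Lemma~\ref{lem:glue} applies to $v_C$ and $w_C$, and gives a psh function $W$.

Both $v_C$ and $w_C$ lie below $u$, so $W\le u$. Also $W\le v_C+L\le\phi+C+L$. Hence $W\le P[\phi](u)$. Since $v_C\ge\phi-A$, we obtain
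\[
P[\phi](u)\ge(1+\eps)w+(L+2)s_C\quad\text{almost everywhere on }\{\phi\ge A-L\}.
\]
Letting $C\to\infty$, then $L\to\infty$, and then $\eps\to0$, we get $P[\phi](u)\ge w$.

Now let $u$ be any function with $g_u=0$. Since $\max\{u,-j\}+P(0,u+j)\le u$, the bounded case gives
\[
P[\phi](u)\ge P[\phi](\max\{u,-j\})+P(0,u+j)\ge w+P(0,u+j).
\]
The last term tends to $g_u=0$ almost everywhere, and (i) follows.

For $u=-A$, statement (i) reads $g_\phi-A=P(-A,g_\phi)$. Thus $P(0,g_\phi+A)=g_\phi$ for all $A\ge0$, which gives (ii). In (iii), Proposition~\ref{prop:ends} gives $\psi=P[\phi](\psi)\le g_\phi$, so $g_\psi\le g_{g_\phi}=g_\phi$. The reverse inequality follows by symmetry.
\end{proof}

\section{Connectivity on compact manifolds}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ with $\int_X\omega^n=1$, and write $\Vol$ for the measure $\omega^n$. For a smooth closed real $(1,1)$-form $\eta$, the envelopes $P_\eta(u,v)$, $P_\eta[v](u)$ and $P_\eta[v]=P_\eta[v](0)$ are defined as before, using $\eta$-psh functions. We put $\eta_u=\eta+dd^cu$. All products of currents are non-pluripolar products \cite{BEGZ}, and $u\preceq v$ means that $u\le v+C$ for some constant $C$.

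We will estimate the rate at which $P_\eta(u,v+b)$ approaches $u$, in terms of ratios of masses only. Such an estimate survives when the masses tend to zero.

\subsection{An estimate for positive mass}

Assume that the class of $\eta$ is big. Write $P=P_\eta$ and $m(u)=\int_X\eta_u^n$. We use the following results for $u,v,w\in\PSH(X,\eta)$.
\begin{itemize}
\item[(K1)] If $u\preceq v$, then $m(u)\le m(v)$. Also $m(P[v])=m(v)$ \cite{WN,DDL1}.
\item[(K2)] If $m(v)>0$, then $P[P[v]]=P[v]$, and $\eta^n_{P[v]}$ is carried by $\{P[v]=0\}$ \cite[Theorems 3.8 and 3.12]{DDL1}.
\item[(K3)] If $u,v\preceq w$ and $m(u)+m(v)>m(w)$, then $Q=P(u,v)$ is $\eta$-psh and $m(Q)\ge m(u)+m(v)-m(w)$ \cite[Lemma 5.1 and Theorem 1.2]{DDL3}. Moreover, $\eta_Q^n\le\mathbf 1_{\{Q=u\}}\eta_u^n+\mathbf 1_{\{Q=v\}}\eta_v^n$ \cite[Lemma 3.7]{DDL1}.
\item[(K4)] If $m(u)>0$, there is $\rho\in\PSH(X,\eta)$ with $\rho\preceq P[u]$, $\sup_X\rho=0$ and $\eta_\rho^n=m(u)\,\omega^n$ \cite[Theorem A]{DDL2}.
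\end{itemize}

\begin{lemma}\label{lem:contact}
Assume $m(u)>0$ and $u\preceq P[v]$. Then $Q=P(u,v)$ has mass $m(u)$, and for every Borel set $E$,
\[
\eta_u^n\big(E\cup\{Q<u\}\big)\le\eta_Q^n(E)+\eta_v^n(\{v\le u\}).
\]
\end{lemma}

\begin{proof}
The first assertion follows from (K1) and from (K3) with $w=P[v]$. By (K3),
\[
\eta_Q^n(X\setminus E)\le\eta_u^n(\{Q=u\}\setminus E)+\eta_v^n(\{v\le u\}).
\]
Subtract both sides from $m(Q)=m(u)$.
\end{proof}

In the next proof we perturb $u$ by a solution of a Monge-Amp\`ere equation, as in the usual proof of the domination principle. Let $C_0$ be an upper bound for $\int_X|\rho|\,\omega^n$ over all $\rho\in\PSH(X,\eta)$ with $\sup_X\rho=0$.

\begin{proposition}\label{prop:rate}
Let $u,v\le0$ be $\eta$-psh, with $m(u)>0$ and $u\preceq P[v]$. For all $a,b>0$ and $0<\delta<1$,
\begin{equation}\label{eq:rate}
\Vol\{P(u,v+b)<u-2\delta a\}\le\frac{C_0}a+\frac{\eta_u^n(\{u\le-a\})}{m(u)}+\frac{\eta_v^n(\{v\le-b\})}{\delta^n\,m(u)}.
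\end{equation}
\end{proposition}

\begin{proof}
Take $\rho$ from (K4), and set
\[
\chi=P(\rho-a,u),\qquad\psi=(1-\delta)u+\delta\chi,\qquad E=\{P(\psi,v+b)<\psi\}.
\]
By Lemma~\ref{lem:contact}, $m(\chi)=m(u)$. Since $\chi\le\psi\le u$, also $m(\psi)=m(u)$ and $\psi\preceq P[v]$. Multilinearity and Lemma~\ref{lem:contact}, applied to the pair $\psi$, $v+b$ and the empty set, give
\[
\delta^n\eta_\chi^n(E)\le\eta_\psi^n(E)\le\eta_v^n(\{v\le-b\}).
\]
The same lemma, applied to the pair $\rho-a$, $u$ and the set $E$, gives
\[
m(u)\Vol\big(E\cup\{\chi<\rho-a\}\big)\le\eta_\chi^n(E)+\eta_u^n(\{u\le-a\}).
\]
So the volume of $E\cup\{\chi<\rho-a\}\cup\{\rho<-a\}$ is at most the right-hand side of \eqref{eq:rate}. Outside this set,
\[
P(u,v+b)\ge P(\psi,v+b)=\psi=(1-\delta)u+\delta(\rho-a)\ge u-2\delta a .\qedhere
\]
\end{proof}

\subsection{Arbitrary mass}

Now let $\theta$ be any smooth closed real $(1,1)$-form with $\PSH(X,\theta)\ne\emptyset$. For $u\in\PSH(X,\theta)$, let $\nd(u)$ be the largest $k\in\{0,\dots,n\}$ such that $\theta_u^k\wedge\omega^{n-k}\ne0$.

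\begin{theorem}\label{thm:compact}
Let $u,v\in\PSH(X,\theta)$.
\begin{itemize}
\item[(i)] If $u\preceq P_\theta[v]$ and $\nd(u)=\nd(v)$, then $P_\theta[v](u)=u$.
\item[(ii)] The functions $u$ and $v$ can be connected if and only if $P_\theta[u]=P_\theta[v]$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $u,v\le0$. For $0<\eps\le1$, the class of $\theta+\eps\omega$ is big. We denote the corresponding envelopes and masses by $P_\eps$ and $m_\eps$. One constant $C_0$ works for all these forms. By multilinearity, with $k=\nd(u)$,
\begin{equation}\label{eq:limit}
\eps^{k-n}(\theta_u+\eps\omega)^n\longrightarrow\mu_u:=\binom nk\,\theta_u^k\wedge\omega^{n-k}\qquad\text{as }\eps\to0
\end{equation}
in total variation. The measure $\mu_u$ is finite, nonzero, and does not charge pluripolar sets. The same holds for $v$. Also $m_\eps(u),m_\eps(v)\ge\eps^n>0$.

As $\eps\searrow0$, the functions $P_\eps(u,v+b)$ decrease to $P_\theta(u,v+b)$. Indeed, they lie above it, and their limit is either $-\infty$ or a $\theta$-psh minorant of $\min\{u,v+b\}$.

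\smallskip

To prove (i), note that $u\preceq P_\theta[v]\le P_\eps[v]$. We apply \eqref{eq:rate} with $\eta=\theta+\eps\omega$ and let $\eps\to0$. Since $\nd(u)=\nd(v)$, the powers of $\eps$ in \eqref{eq:limit} cancel, and we get
\[
\Vol\{P_\theta(u,v+b)<u-2\delta a\}\le\frac{C_0}a+\frac{\mu_u(\{u\le-a\})}{\mu_u(X)}+\frac{\mu_v(\{v\le-b\})}{\delta^n\mu_u(X)}.
\]
The left-hand side is at least $\Vol\{P_\theta[v](u)<u-2\delta a\}$. Letting $b\to\infty$, then $\delta\to0$, and then $a\to\infty$, we find $P_\theta[v](u)\ge u$ almost everywhere. This proves (i).

\smallskip

Assume $P_\theta[u]=P_\theta[v]$. Then $u\preceq P_\eps[v]$ and $v\preceq P_\eps[u]$, so $m_\eps(u)=m_\eps(v)$ for all $\eps$ by (K1). By \eqref{eq:limit}, $\nd(u)=\nd(v)$. Hence (i) applies in both directions, and $u$ and $v$ can be connected by Proposition~\ref{prop:ends}.

For the converse we need the identity $P_\theta[P_\theta[v]]=P_\theta[v]$, which is due to \cite{PSWZ}. To cover classes that are not big, we derive it from \eqref{eq:rate}. Put $w=P_\theta[P_\theta[v]]$. By (K2), $w\le P_\eps[P_\eps[v]]=P_\eps[v]$. Apply \eqref{eq:rate} with $\eta=\theta+\eps\omega$ to the pair $P_\eps[v]$, $v$. The middle term on the right vanishes by (K2), and $m_\eps(P_\eps[v])=m_\eps(v)$. Using $w\le P_\eps[v]\le0$ and letting $\eps\to0$, we obtain
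\[
\Vol\{P_\theta(0,v+b)<w-2\delta a\}\le\frac{C_0}a+\frac{\mu_v(\{v\le-b\})}{\delta^n\mu_v(X)}.
\]
As above, this gives $P_\theta[v]\ge w$. The reverse inequality is clear.

Finally, if $u$ and $v$ can be connected, then $u=P_\theta[v](u)\le P_\theta[v]$. Therefore $P_\theta[u]\le P_\theta[P_\theta[v]]=P_\theta[v]$, and equality follows by symmetry.
\end{proof}

\begin{remark}\label{rem:P1}
The condition $\nd(u)=\nd(v)$ cannot be dropped from (i). Let $X=\mathbb P^1$ and $\theta=\omega$. Take $u$ with $\omega_u=\delta_0$, and $v$ of full mass with $v(\infty)=-\infty$. Then $P_\omega[v]=0$, so $u\preceq P_\omega[v]$. However, every $\omega$-psh minorant of $u$ differs from $u$ by a constant, and hence is finite at $\infty$. Thus $P_\omega[v](u)\equiv-\infty$.
\end{remark}

\begin{thebibliography}{PSWZ26}

\bibitem[ACLR]{ACLR} P. \AA hag, R. Czy\.z, C. H. Lu, A. Rashkovskii, \emph{Geodesic connectivity and rooftop envelopes in the Cegrell classes}, arXiv:2405.04384.

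\bibitem[Al82]{Al1} A. B. Aleksandrov, \emph{The existence of inner functions in the ball}, Mat. Sb. 118 (1982), 147--163.

\bibitem[Al84]{Al2} A. B. Aleksandrov, \emph{Inner functions on compact spaces}, Funct. Anal. Appl. 18 (1984), 87--98.

\bibitem[BT82]{BT} E. Bedford, B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[BEGZ]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem[Da17]{Da} T. Darvas, \emph{The Mabuchi completion of the space of K\"ahler potentials}, Amer. J. Math. 139 (2017), 1275--1313.

\bibitem[DDL1]{DDL1} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity}, Anal. PDE 11 (2018), 2049--2087.

\bibitem[DDL2]{DDL2} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity}, Math. Ann. 379 (2021), 95--132.

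\bibitem[DDL3]{DDL3} T. Darvas, E. Di Nezza, C. H. Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. 771 (2021), 137--170.

\bibitem[DNR]{DNR} E. Di Nezza, A. Rashkovskii, \emph{Regularity of rooftop envelopes}, arXiv:2604.18855.

\bibitem[GZ17]{GZ} V. Guedj, A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem[HS82]{HS} M. Hakim, N. Sibony, \emph{Fonctions holomorphes born\'ees sur la boule unit\'e de $\Cn$}, Invent. Math. 67 (1982), 213--222.

\bibitem[Ki78]{Ki} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem[Lo82]{Lo} E. L\o w, \emph{A construction of inner functions on the unit ball in $\C^p$}, Invent. Math. 67 (1982), 223--229.

\bibitem[PSWZ]{PSWZ} K. Pang, H. Sun, Z. Wang, X. Zhou, \emph{Capacity stability of complex Monge-Amp\`ere equations with moving prescribed singularities}, arXiv:2607.12797.

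\bibitem[R22]{R22} A. Rashkovskii, \emph{Rooftop envelopes and residual plurisubharmonic functions}, Ann. Polon. Math. 128 (2022); arXiv:2103.14514.

\bibitem[R23]{R23} A. Rashkovskii, \emph{Plurisubharmonic interpolation and plurisubharmonic geodesics}, arXiv:2306.11403.

\bibitem[RWN]{RWN} J. Ross, D. Witt Nystr\"om, \emph{Analytic test configurations and geodesic rays}, J. Symplectic Geom. 12 (2014), 125--169.

\bibitem[Wa68]{Wa} J. B. Walsh, \emph{Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. 18 (1968), 143--148.

\bibitem[Wi26]{Wi26} F. Wikstr\"om, \emph{Perron envelopes with globally bounded minorants}, arXiv:2607.24139.

\bibitem[WN19]{WN} D. Witt Nystr\"om, \emph{Monotonicity of non-pluripolar Monge-Amp\`ere masses}, Indiana Univ. Math. J. 68 (2019), 579--591.

\end{thebibliography}

\end{document}
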